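\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\CG}{{\check G}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\mi}{\mathrm i}
\newcommand{\half}{\tfrac12}
\newcommand{\quarter}{\tfrac14}
\newcommand{\cyc}{\sum_{\mathrm{cycl}}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
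\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\em #1.} }{ {\em Q.E.D.}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Momentum maps and monodromy domains for all Poisson-Lie
symmetries of the chiral WZNW phase space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Poisson brackets of the chiral WZNW field are governed by an exchange
$r$-matrix, defined on a domain $\CG\subset G$ of monodromies. Feh\'er and
Marshall found the Poisson-Lie (PL) momentum map for one family of exchange
$r$-matrices and two classes of PL groups. We determine it around the identity
for every group with self-dual Lie algebra, every PL structure and every
compatible exchange $r$-matrix, and find that it does not depend on the latter.
For simple groups we classify the PL symmetric exchange $r$-matrices and their
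momentum maps globally, in terms of Lagrangian subalgebras of the double. If $G$
is also compact and simply connected, this yields all possible domains and all
momentum maps explicitly. For these groups we prove, with no symmetry assumption
on the $r$-matrix, that a connected invariant domain carries an exchange
$r$-matrix if and only if it misses a wall of the Weyl alcove. We also show that
the Cartan-Dirac structure of a compact connected non-Abelian group has no Dirac
complement.
\end{abstract}

\section{Introduction with a review of exchange $r$-matrices}

The chiral sectors of the Wess-Zumino-Novikov-Witten (WZNW) model are a classical
meeting place of Poisson-Lie (PL) groups and dynamical Yang-Baxter equations
\cite{FG,BFP,EV}. Their Poisson structure involves two choices, a domain for the
monodromy and an exchange $r$-matrix on it. Our first aim is to find the momentum
map of the PL symmetries without making any ansatz for the $r$-matrix. Our second
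aim is to decide which domains can occur. We begin by recalling the setting of
\cite{BFP,FM}.

Let $G$ be a connected real or complex matrix Lie group whose Lie algebra $\g$ is
self-dual, with invariant scalar product $\langle\ ,\ \rangle$ and dual bases
$T_a,T^a$. Maps are smooth or holomorphic, respectively, and repeated indices are
summed. We identify $X\otimes Y$ with the operator
$Z\mapsto X\langle Y,Z\rangle$. Throughout, $\CG\subset G$ is open and invariant
under conjugation. The phase space $\M_\CG$ consists of the fields
$\eta:\mathbb R\to G$ with $\eta(x+2\pi)=\eta(x)M$, $M\in\CG$. Its Poisson
bracket (PB) is encoded by
\begin{equation}
\{\eta_1(x),\eta_2(y)\}=\eta_1(x)\eta_2(y)
\bigl(\half T_a\otimes T^a\,\mathrm{sign}(y-x)+r(M)\bigr),\qquad 0<x,y<2\pi,
\label{PB}
\end{equation}
where $r:\CG\to\g\wedge\g$. Let $\cR_X$ and $\cL_X$ be the vector fields on $G$
with values $MX$ and $XM$ at $M$, and put
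\begin{equation}
\D^\pm_X=\cR_X\pm\cL_X,\qquad V_X=\half\D^+_X-\D^-_{rX}.
\label{V}
\end{equation}
When a subscript depends on $M$, as $rX$ does, it is understood pointwise.
For functions $\varphi,\psi$ of the monodromy, eqs.~(1.3) and (1.4) of \cite{FM}
read
\begin{equation}
\eta^{-1}(x)\{\eta(x),\psi\}=T^a\,V_{T_a}\psi,\qquad
\{\varphi,\psi\}=(\D^-_{T^a}\varphi)(V_{T_a}\psi).
\label{PBM}
\end{equation}
Only these finite dimensional formulae are needed to discuss momentum maps.

It is convenient to write Yang-Baxter equations as identities between alternating
trilinear forms on $\g$. For a $\g\wedge\g$-valued function $P$ and vector fields
$v_X$ depending linearly on $X\in\g$, define $\hat f$, $Q(P)$ and $d_vP$ by their
respective values on $(X,Y,Z)$:
\[
\langle[X,Y],Z\rangle,\qquad \cyc\langle[PX,PY],Z\rangle,\qquad
\cyc\langle Y,(v_XP)Z\rangle .
\]
The Jacobi identity for (\ref{PB}) is equivalent \cite{BFP} to the
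`$G$-CDYBE'
\begin{equation}
Q(r)+d_Vr=-\quarter\hat f.
\label{GCDYBE}
\end{equation}
By an {\em exchange $r$-matrix} we mean any solution of (\ref{GCDYBE}).

Equip $G$ with a PL structure $\{q_1,q_2\}=q_1q_2\Pi(q)$. Substitution into
(\ref{PB}) shows that $\eta\mapsto\eta q$ is a PL action precisely if
\begin{equation}
r(q^{-1}Mq)=\Ad_q^{-1}\,r(M)\,\Ad_q+\Pi(q).
\label{sym}
\end{equation}
We then call $r$ {\em PL symmetric}. If $e\in\CG$, then (\ref{sym}) at $M=e$
forces $\Pi(q)=R-\Ad_q^{-1}R\,\Ad_q$ for a constant $R\in\g\wedge\g$. If $\g$ is
simple, every PL structure has this coboundary form. We therefore lose nothing
by assuming it from now on. The only condition on $R$ is that
\begin{equation}
\phi:=-Q(R)
\label{phi}
\end{equation}
be $G$-invariant. Condition (\ref{sym}) says that $K:=r-R$ is equivariant. Let
$G^*$ be the simply connected dual PL group. As in \cite{Lu,FM}, a {\em momentum
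map} is a $G^*$-valued function $\Omega(M)$ that is a Poisson map and satisfies
\begin{equation}
\bigl(\{\eta(x),\Omega\}\Omega^{-1},X\bigr)=\eta(x)X\qquad\forall X\in\g.
\label{mom}
\end{equation}

For $\phi=\nu^2\hat f$, Balog, Feh\'er and Palla \cite{BFP} discovered the
solution
\begin{equation}
K(e^m)=f_\nu(\ad_m),\qquad f_\nu(z)=\half\coth\tfrac z2-\nu\coth\nu z,
\label{BFP}
\end{equation}
which is unique among the odd analytic functions of $\ad_m$ \cite{FM0}. (At
$\nu=0$ such expressions always denote their limits.) The main theorems of
Feh\'er and Marshall \cite{FM} state that its momentum map is $\Omega=M^{2\nu}$,
provided that $\nu\ne0$ and $R$ is factorisable or is the standard $r$-matrix of
a compact simple group. The other cases, for example $\nu=0$ with $R\neq0$, were
left open there.

Several later or parallel results are close to our subject. Dynamical
$r$-matrices on $\g^*$ for arbitrary invariant $\phi$ were constructed in
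\cite{EE,PP}, and their formal gauge classes are described in \cite{ES,EE,PP}.
The formal Poisson manifolds $\g^*$ and $G^*$ were identified in \cite{EEM} for
quasitriangular $\g$. Alekseev and Meinrenken \cite{AM2} linearized $G^*$ near
the identity for all coboundary structures, using a modified exponential map
$\Exp$ that we borrow below. The link between dynamical $r$-matrices on a Cartan
subalgebra and Lagrangian subalgebras is due to Lu, Liu and Xu, and Karolinsky
and Stolin \cite{Lu2,LX,KS}. For compact simple $G$, two kinds of exchange
$r$-matrices are known not to exist on the whole group: the constant ones
\cite{Soib,CGR}, and those that come from a symplectic form \cite{FG,FGa}.
Recently Ariel, Rubio and Zambon \cite{ARZ}, in their study of Dirac complements,
excluded the constant ones for every non-Abelian $\g$ with definite scalar
product.

Our results are arranged as follows. In Section 2 we prove that
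\begin{equation}
\Omega(M)=\Exp(\log M)
\label{main}
\end{equation}
is the momentum map around $e$ for {\em all} $G$, $R$ and $K$ (Theorem 1). In
Section 3 we pass to global domains and classify the PL symmetric exchange
$r$-matrices and their momentum maps for simple groups (Theorem 2). Section 4
deals with compact groups. Theorem 3 lists all domains and all momentum maps.
Theorem 4 characterizes the domains on which (\ref{GCDYBE}) has any solution at
all, symmetric or not, degenerate or not. Section 5 is a summary, and two
calculations are deferred to an appendix.

\section{The case of arbitrary PL symmetry groups}

We describe the double in Subsection 2.1. In Subsection 2.2 we show that a PL
symmetric exchange $r$-matrix makes the double act on $\CG$, and read off the
momentum map from this action. Subsection 2.3 gives all such $r$-matrices around
$e$.

\subsection{Recall of the double of a coboundary PL group}

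Define $\Phi$ by $\langle\Phi(X,Y),Z\rangle=\phi(X,Y,Z)$. The Drinfeld double can
be presented as $\dd=\g\oplus j\g$, where $j\g$ is a second copy of the vector
space $\g$, $\g$ is a subalgebra, and
\begin{equation}
\begin{gathered}{}
[X,jY]=j[X,Y],\qquad [jX,jY]=\Phi(X,Y),\\
\lla X+jY,X'+jY'\rra=\langle X,Y'\rangle+\langle Y,X'\rangle .
\end{gathered}
\label{double}
\end{equation}
The group $G$ acts on both summands by $\Ad$. The dual Lie algebra $\g^*$
consists of the elements $X^*=jX+RX$. It is a Lagrangian complement to $\g$, and
(\ref{phi}) gives
\begin{equation}
[X^*,Y^*]=([X,Y]_R)^*,\qquad\hbox{where}\quad [X,Y]_P:=[PX,Y]+[X,PY].
\label{dual}
\end{equation}

Let $D$ be the simply connected group of $\dd$. The connected subgroup $G_D$ with
Lie algebra $\g$ is closed, since $\g$ is the fixed set of the automorphism
$X+jY\mapsto X-jY$. Put $S=D/G_D$, with base point $o$. For $u\in\dd$ let $u_S$
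be the vector field with flow $s\mapsto e^{tu}\cdot s$. The map
$b\mapsto b\cdot o$ is a local diffeomorphism $G^*\to S$, and we write $u_S$ also
for the lifted vector field on $G^*$. Then $X^*_S$ is the right-invariant vector
field of $X^*$, and $X_S$ is the dressing vector field of $X\in\g$. In the sign
conventions of \cite{FM}, the PB of $G^*$ is
\begin{equation}
\{\varphi,\psi\}_{G^*}=-\bigl((T^a)_S\,\varphi\bigr)\bigl((T_a^*)_S\,\psi\bigr).
\label{PBdual}
\end{equation}
The same formula makes sense on $S$, which is the natural enlargement of the
target of a momentum map \cite{AKS}. Following \cite{AM2}, we set
\begin{equation}
\Exp:\g\to S,\qquad \Exp(m)=e^{jm}\cdot o .
\end{equation}
For small $m$ this is the factor $b$ in the decomposition $e^{jm}=bg$, with
$b\in G^*$ and $g\in G_D$ near the identity.

\subsection{The momentum map around the identity}

By Lemma 3 below, the momentum map property amounts to equivariance under $\dd$,
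and so it is meaningful for maps into $S$ as well. Near $o$ we identify $S$ with
$G^*$.

\begin{theorem}
Let $G$ carry any PL structure, and let $r$ be any PL symmetric exchange
$r$-matrix on a domain $\CG\ni e$. Let $O\subset\g$ be an open set, star-shaped
about $0$, that $\exp$ maps diffeomorphically onto an open subset of $\CG$. Then
there is exactly one momentum map $\Omega:\exp O\to S$ with $\Omega(e)=o$, namely
\begin{equation}
\Omega(e^m)=\Exp(m).
\label{Th1}
\end{equation}
In particular, $\Omega$ is the same for all $r$ compatible with the given PL
structure.
\end{theorem}

The proof rests on three lemmas. The first, which needs no symmetry, is proved in
Appendix A. We write $\g_M=\ker(\Ad_M-1)$.

\begin{lemma}
For any exchange $r$-matrix and $X,Y\in\g$,
\begin{equation}
[V_X,V_Y]=V_{\gamma(X,Y)},\qquad
\gamma(X,Y)=\langle X,(\D^-_{T_a}r)Y\rangle\,T^a-[X,Y]_r .
\label{invol}
\end{equation}
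\end{lemma}

\begin{lemma}
If $r=R+K$ is a PL symmetric exchange $r$-matrix, then
\begin{equation}
\lambda(X+jY)=\half\D^+_Y-\D^-_{X+KY}
\label{lambda}
\end{equation}
is a left action of $\dd$ on $\CG$, that is,
$[\lambda(u),\lambda(v)]=-\lambda([u,v])$. The $\lambda(u)$ span every tangent
space, and the stabilizer $\fl_M\subset\dd$ of $M$ is a Lagrangian subalgebra
with $\fl_M\cap\g=\g_M$. For $y\in\g_M$, the curve $Me^{ty}$ is an integral curve
of $\lambda(jy)$.
\end{lemma}

\begin{lemma}
A map $\Omega$ from an open subset of $\CG$ to $G^*$ is a momentum map if and
only if it intertwines $\lambda(u)$ and $u_S$ for all $u\in\dd$.
\end{lemma}

For maps into $S$ we take this property as the definition. Such maps are local
diffeomorphisms, because the $u_S$ span the tangent spaces and $\dim S=\dim G$.
Actions with Lagrangian stabilizers are familiar from the theory of Courant
algebroids \cite{LM}.

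\begin{pf}[Proof of Lemma 2]
Equivariance gives $\D^-_ZK=K\circ\ad_Z-\ad_Z\circ K$, or
\begin{equation}
\langle X,(\D^-_ZK)Y\rangle=\langle Z,[X,Y]_K\rangle .
\label{equiv}
\end{equation}
Hence $\gamma(X,Y)=-[X,Y]_R$ in (\ref{invol}). Since $\lambda(X^*)=V_X$, this and
(\ref{dual}) prove the commutation relation for $u,v\in\g^*$. For $u\in\g$ and
any $v$, it is the infinitesimal form of the $G$-equivariance of $\lambda$,
because $-\D^-_u$ generates conjugation.

Write $\lambda(X+jY)=\cL_{Z_+}-\cR_{Z_-}$ with $Z_\pm=X+KY\pm\half Y$. At each
$M$, the map $X+jY\mapsto(Z_+,Z_-)$ is an isometry of $\dd$ onto $\g\oplus\g$
with the quadratic form $\langle Z_+,Z_+\rangle-\langle Z_-,Z_-\rangle$. So the
$\lambda(u)$ span $T_MG$, and $\fl_M$ corresponds to the Lagrangian subspace
$Z_+=\Ad_MZ_-$. Clearly $\fl_M\cap\g=\g_M$.

Finally, equivariance with $q=M$ shows that $K(M)$ commutes with $\Ad_M$, and
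hence preserves $\g_M$. Therefore $\D^-_{Ky}$ vanishes at $M$ if $y\in\g_M$, and
\begin{equation}
\lambda(jy)=\cR_y\quad\hbox{at }M,\qquad\forall y\in\g_M .
\label{key}
\end{equation}
This applies all along the curve $Me^{ty}$, since $y\in\g_{Me^{ty}}$.
\end{pf}

\begin{pf}[Proof of Lemma 3]
By the first formula in (\ref{PBM}), condition (\ref{mom}) says that
$(V_X\Omega)\Omega^{-1}=X^*$. This is the intertwining property for $\g^*$.
Assuming it, the second formula gives
\[
\{\varphi\circ\Omega,\psi\circ\Omega\}
=-\bigl(\lambda(T^a)(\varphi\circ\Omega)\bigr)\,
\bigl((T_a^*)_S\,\psi\bigr)\circ\Omega .
\]
The $(T_a^*)_S$ form a frame on $G^*$. Comparing with (\ref{PBdual}), we see that
$\Omega$ is Poisson exactly when it also intertwines $\lambda(T^a)$ and $(T^a)_S$
for every $a$.
\end{pf}

An intertwining map sends integral curves to integral curves. Thus every momentum
map, on any domain, obeys
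\begin{equation}
\Omega(Me^y)=e^{jy}\cdot\Omega(M),\qquad y\in\g_M,
\label{law}
\end{equation}
as long as $Me^{ty}$ stays in the domain for $0\le t\le1$. The $r$-matrix has
dropped out of this relation.

\begin{pf}[Proof of Theorem 1]
Uniqueness and (\ref{Th1}) follow from (\ref{law}) at $M=e$. For existence, let
$\dd$ act diagonally on $\CG\times S$. The orbits of a Lie algebra action are
immersed submanifolds whose tangent spaces are spanned by the generating vector
fields. Since $\fl_e=\g$, the orbit $\mathcal O$ of $(e,o)$ has dimension
$\dim\dd-\dim\g=\dim G$. By Lemma 2, the time-one flow of $jm$ carries $(e,o)$ to
$(e^m,\Exp m)$ for $m\in O$. This defines a smooth map $O\to\mathcal O$. It is an
immersion, as its first component is, and so it is open. Hence the graph of
(\ref{Th1}) is open in $\mathcal O$. All the vector fields $(\lambda(u),u_S)$ are
therefore tangent to the graph, which is the intertwining property.
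\end{pf}

For $\phi=\nu^2\hat f$, formula (\ref{Th1}) takes the following forms.

(a) If $\nu\ne0$ lies in the ground field, then $\dd=\g\oplus\g$, with $\g$
diagonal and $jY=(\nu Y,-\nu Y)$. In the variable $d_+d_-^{-1}$, where
$(d_+,d_-)\in D$, we get $\Omega=M^{2\nu}$.

(b) If $\g$ is real and $\nu=\mi\theta\ne0$ is imaginary, then
$\dd=\g^{\mathbb C}$ and $jY=\mi\theta Y$. In the variable $dd^\dagger$, where
$\dagger$ is $-1$ on $\g$ and $+1$ on $\mi\g$, we get $\Omega=M^{2\mi\theta}$.

(c) If $\nu=0$, then $S=\g$, on which $j\g$ acts by translations. Hence, near
$e$,
\begin{equation}
\Omega(M)=\sigma^{-1}(\log M)\in G^*,\qquad\hbox{where}\quad
\sigma(e^{X^*})=e^{X^*}\cdot0=\frac{e^{\ad_{RX}}-1}{\ad_{RX}}\,X .
\end{equation}

Theorems 1 and 2 of \cite{FM} are contained in (a) and (b), for the particular
$K$ in (\ref{BFP}). Item (c) settles the triangular case mentioned in the
conclusion of that paper.

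\subsection{All PL symmetric exchange $r$-matrices around the identity}

Summing (\ref{equiv}) cyclically we find, for equivariant $K$ and any $P$,
\begin{equation}
\cyc\langle Y,(\D^-_{PX}K)Z\rangle=Q(P)+Q(K)-Q(P-K).
\label{cycl}
\end{equation}
With $P=r$, this turns (\ref{GCDYBE}) into the `PL-CDYBE'
\begin{equation}
Q(K)-\half d_{\D^+}K=\quarter\hat f-\phi .
\label{PLCDYBE}
\end{equation}
Suppose that $\half\D^+_X=\partial_X+\D^-_{AX}$ along some submanifold, where the
$\partial_X$ are tangent to it and $A$ is antisymmetric. Write $K=A-B$ there.
Then (\ref{cycl}) with $P=A$ gives
\begin{equation}
Q(K)-\half d_{\D^+}K=C(B)-C(A),\qquad C(P):=Q(P)+d_\partial P .
\label{split}
\end{equation}

We identify $\beta:\CG\to\g\wedge\g$ with the 2-form whose value on
$(\cR_X,\cR_Y)$ is $\langle X,\beta Y\rangle$. A form is {\em basic} if it is
invariant under conjugation and is annihilated by contraction with every
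$\D^-_X$. The next lemma is proved in Appendix A.

\begin{lemma}
Let $r$ be a PL symmetric exchange $r$-matrix. Then $r+\beta$ is a PL symmetric
exchange $r$-matrix with the same action $\lambda$ if and only if $\beta$ is a
closed basic 2-form.
\end{lemma}

\begin{proposition}
Let $O\subset\g$ be an invariant open set, star-shaped about $0$, on which the
eigenvalues of $m$, $\ad_m$ and $\ad_{jm}$ have modulus less than $\pi$. Put
$F(z)=\coth z-1/z$. For any $R$, the PL symmetric exchange $r$-matrices on
$\CG=\exp O$ are precisely
\begin{equation}
r(e^m)=R+\half F(\half\ad_m)-F(\ad_{jm})\circ j+\beta(e^m),
\label{allr}
\end{equation}
where $\beta$ runs over the closed basic 2-forms.
\end{proposition}

\begin{pf}
The bounds on the eigenvalues make $\exp:O\to\CG$ a diffeomorphism. In the
coordinate $m$ we have $\D^-_Xm=[m,X]$ and
$\D^+_Xm=\ad_m\coth(\half\ad_m)X$. So (\ref{split}) applies, with the ordinary
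directional derivatives $\partial_X$ and $A=\half F(\half\ad_m)$.

On any self-dual Lie algebra, $P(u)=F(\ad_u)$ satisfies $C(P)=-\hat f$
\cite{AM1,PF}. Rescaling gives $C(A)=-\quarter\hat f$. As in \cite{EE}, apply the
same identity to $\dd$, at $u=jm$ and on the arguments $jX,jY,jZ$. Since $F$ is
odd, $B=F(\ad_{jm})\circ j$ maps $\g$ to $\g$, and the identity becomes
$C(B)=-\phi$. Thus (\ref{allr}) with $\beta=0$ is a solution. By Theorem 1, every
solution has the same action $\lambda$, namely the pull-back of the action on $S$
by the local diffeomorphism (\ref{Th1}). Lemma 4 completes the proof.
\end{pf}

\noindent{\em Remark 1.} Since $\Omega$ carries $V_X$ to the right-invariant
vector field of $X^*$, it turns (\ref{GCDYBE}) into the PL-CDYBE on $G^*$
considered in \cite{FM}. The change of variables that relates the two PL
groupoids of that paper is thus available for every coboundary PL group and every
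solution (\ref{allr}).

\section{The case of simple groups}

In this section $\g$ is a complex simple Lie algebra or a real form of one, so
that $\phi=\nu^2\hat f$ for some $\nu$. The domain need not contain $e$ or admit
a logarithm. Call $M$ {\em semisimple} if $\Ad_M$ is, and {\em regular} if in
addition $\g_M$ is a Cartan subalgebra. The regular elements form an open dense
set. We call $\CG$ {\em saturated} if the closure of each conjugacy class in
$\CG$ contains a semisimple element of $\CG$. This is automatic for compact $G$.
In general it holds for $G$ itself, by the Jordan decomposition, and hence for
every domain defined by open conditions on continuous class functions.

\begin{theorem}
Let $\CG$ be saturated, and let $G$ carry any PL structure.

{\rm(i)} The stabilizers of $\lambda$ give a bijection from the PL symmetric
exchange $r$-matrices on $\CG$, modulo closed basic 2-forms, onto the families
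$(\fl_M)_{M\in\CG}$ of Lagrangian subalgebras of $\dd$ such that
\begin{equation}
\fl_{qMq^{-1}}=\Ad_q\fl_M,\qquad \fl_M\cap\g=\g_M,\qquad
\fl_{Me^y}=e^{\ad_{jy}}\fl_M
\label{family}
\end{equation}
for all $M\in\CG$, all $q\in G$ and all $y$ near zero in $\g_M$.

{\rm(ii)} A map $\Omega:\CG\to S$ is a momentum map for some PL symmetric
exchange $r$-matrix if and only if it is a $\g$-equivariant local diffeomorphism
that obeys (\ref{law}) for all $M$ and all $y$ near zero in $\g_M$. This
$r$-matrix is unique up to a closed basic 2-form.
\end{theorem}

\begin{pf}
The stabilizers satisfy (\ref{family}) by Lemma 2, since the flow of $\lambda(u)$
conjugates them by $e^{t\,\ad_u}$.

{\em Injectivity.} At a regular $M$, the subspace $\fl_M+\g$ is the orthogonal of
$\fl_M\cap\g$ in $\dd$, which is $\g+j\g_M^\perp$. Thus
$\dd=\fl_M+\g+j\g_M$. On the three summands $\lambda$ is prescribed at $M$: it is
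zero on the first, it is $-\D^-$ on the second, and it is given by (\ref{key}) on
the third. By density the stabilizers determine $\lambda$, and Lemma 4 applies.

{\em Construction of $K$.} Let a family (\ref{family}) be given. Take a
semisimple $M_0\in\CG$, and write $\g=\h\oplus\fm$ with $\h=\g_{M_0}$ and
$\fm=\h^\perp$. As $\fl_{M_0}$ is Lagrangian and contains $\h$, it lies in
$\g+j\fm$. Hence $\fl_{M_0}=\h\oplus\fl'$, where $\fl'$ is Lagrangian in
$\fm+j\fm$ and transverse to $\fm$. For $y\in\h$ the operator $\ad_{jy}$ preserves
$\fm+j\fm$. On the slice $M=M_0e^y$, with $y\in\h$ small, we therefore have
\begin{equation}
\fl_M=e^{\ad_{jy}}\h\oplus e^{\ad_{jy}}\fl',\qquad
e^{\ad_{jy}}\fl'=\{jX+B(y)X\mid X\in\fm\},
\label{graph}
\end{equation}
where $B(y)$ is an antisymmetric operator on $\fm$, analytic in $y$. Define
\begin{equation}
K(M)|_\h=f_\nu(\ad_y),\qquad K(M)|_\fm=A(y)-B(y),\qquad
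A(y)=\half\,\frac{\Ad_M+1}{\Ad_M-1}\Big|_\fm .
\label{slice}
\end{equation}
Taking $M_0$ regular and $y=0$, we obtain an equivariant function
$K^{\rm reg}$ on the regular part of $\CG$.

For any semisimple $M_0$, formula (\ref{slice}) agrees with $K^{\rm reg}$ at the
regular points $M$ of the slice. Indeed, at such a point $\g_M$ is the kernel of
$\ad_y$ in $\h$, and $\g_M^\perp=[y,\h]\oplus\fm$. The two definitions visibly
agree on $\g_M$ and on $\fm$. By (\ref{double}),
\begin{equation}
e^{\ad_{jy}}X=\cosh(\nu\,\ad_y)X+j\,\nu^{-1}\sinh(\nu\,\ad_y)X .
\label{cosh}
\end{equation}
So on $[y,\h]$ the operators $A$ and $B$ belonging to the base point $M$ are
$\half\coth(\half\ad_y)$ and $\nu\coth(\nu\,\ad_y)$. Their difference is
$f_\nu(\ad_y)$, as required.

The map $(Z,y)\mapsto e^ZM_0e^ye^{-Z}$, with $Z\in\fm$ and $y\in\h$, is a chart
around $M_0$. Hence $K^{\rm reg}$ extends analytically to a neighbourhood of
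$M_0$. These neighbourhoods and their conjugates cover the saturated set $\CG$.
We obtain an analytic equivariant $K$ on $\CG$. The same charts show that $\fl_M$
is continuous in $M$.

{\em The Yang-Baxter equation.} It suffices to check (\ref{PLCDYBE}) at a regular
$M_0$. There the computation is the one known from \cite{Lu2,LX}. Now $\h$ is
Abelian. Extend $A$ and $B$ by zero on $\h$, so that $K=A-B$ on the slice. Then
$\half\D^+_X=\partial_X+\D^-_{AX}$, where $\partial_X$ differentiates in $y$ along
the $\h$-component of $X$. We claim that
\begin{equation}
C(B)=-\nu^2\hat f .
\label{CB}
\end{equation}
Put $s_X=jX+BX$. For $X,Y,Z\in\fm$, the fact that $\fl_M$ is an isotropic
subalgebra gives
\[
0=\lla[s_X,s_Y],s_Z\rra=(\nu^2\hat f+Q(B))(X,Y,Z).
\]
For $X\in\h$ and $Y,Z\in\fm$, differentiating (\ref{graph}) shows that
$\partial_Xs_Z-[jX,s_Z]\in\fl_M$. Pairing this with $s_Y$ gives
\[
\langle Y,(\partial_XB)Z\rangle=-\nu^2\hat f(X,Y,Z)-\langle X,[BY,BZ]\rangle .
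\]
If two arguments lie in $\h$, both sides of (\ref{CB}) vanish. This proves the
claim.

The same argument applies to the Lie algebra (\ref{double}) with $\nu=\half$,
which is $\g\oplus\g$, and to the stabilizers of its action
$X+jY\mapsto\half\D^+_Y-\D^-_X$ on $G$. For that family $B=A$. Hence
$C(A)=-\quarter\hat f$, and (\ref{split}) yields (\ref{PLCDYBE}).

For the resulting action, $\lambda(s_X)=\half\D^+_X-\D^-_{AX}=0$ at $M_0$ when
$X\in\fm$. Its stabilizers are thus the given $\fl_M$ at regular points, and by
continuity everywhere. This proves (i).

{\em Momentum maps.} The conditions in (ii) are necessary by Subsection 2.2.
Given such an $\Omega$, pull back the action on $S$ to an action $\lambda'$ on
$\CG$. It equals $-\D^-$ on $\g$ and satisfies (\ref{key}). Its stabilizers are
conjugates of $\g$, hence Lagrangian, and they obey (\ref{family}). By (i) they
are the stabilizers of the action $\lambda$ of some $r$. The argument for
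injectivity gives $\lambda=\lambda'$, so $\Omega$ is a momentum map for $r$.
Uniqueness follows from Lemma 4.
\end{pf}

\begin{corollary}
A PL symmetric exchange $r$-matrix exists on the whole of $G$ if and only if
$\nu^2=\quarter$.
\end{corollary}

\begin{pf}
If $\nu^2=\quarter$, take $r=R$. Conversely, if $\CG=G$, then Lemma 2 gives
$\g_{e^m}=\g\cap e^{\ad_{jm}}\g$ for all $m\in\g$. By (\ref{cosh}), the operators
$e^{\ad_m}-1$ and $\nu^{-1}\sinh(\nu\,\ad_m)$ have the same kernel. Since $\g$
contains $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$, every
$z\in\mi\mathbb R$ is an eigenvalue of some $\ad_m$. The imaginary zeros of
$\nu^{-1}\sinh\nu z$ must then form the set $2\pi\mi\mathbb Z$, so
$\nu=\pm\half$.
\end{pf}

\section{The case of compact groups}

Except in Lemma 5 and Corollary 2, $G$ is now compact, simple and simply
connected, and $\CG$ is connected and non-empty. After fixing notation we make
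Theorem 2 explicit. We then drop the symmetry assumption.

\subsection{The alcove and the dual group}

Let $\T$ be a maximal torus with Lie algebra $\ft$. We regard the roots as real
linear forms, so that $\ad_\xi$ has the eigenvalues $\mi\alpha(\xi)$ for
$\xi\in\ft$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $\alpha_0$ the
highest root. The alcove is the simplex
\[
\mathfrak A=\{\xi\in\ft\mid \alpha_1(\xi)\ge0,\dots,\alpha_n(\xi)\ge0,\
\alpha_0(\xi)\le2\pi\}.
\]
Its {\em walls} are its $n+1$ closed facets, numbered like the $\alpha_k$. We use
three standard facts \cite{Bou}. The map $\xi\mapsto e^\xi$ identifies
$\mathfrak A$ with the space of conjugacy classes. The centralizer of $e^\xi$ is
connected, and its roots are those with $\alpha(\xi)\in2\pi\mathbb Z$. Near zero,
$\mathfrak A-\xi$ coincides with a closed Weyl chamber of this centralizer. In
particular,
\begin{equation}
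\CG=\{qe^\xi q^{-1}\mid q\in G,\ \xi\in U\}
\label{U}
\end{equation}
for a connected, relatively open $U\subset\mathfrak A$.

Every PL structure on $G$ has $\nu=\mi\theta$ with $\theta$ real, possibly zero
\cite{Soib,CGR}. Thus $D$ is $G^{\mathbb C}$ or $G\ltimes\g$, and
$\Exp:\g\to S$ is a $G$-equivariant diffeomorphism. Only $o$ is fixed by $\g$, so
by homogeneity {\em a point of $S$ is determined by its stabilizer in $\dd$}.
Moreover, $S$ has a $D$-invariant Riemannian metric. The open orbit $G^*\cdot o$
contains a ball of fixed radius around each of its points, and so it is closed.
Hence $G^*\to S$ is a covering of a simply connected space, and we may identify
$S=G^*$ globally.

\subsection{All momentum maps in the compact case}

\begin{theorem}
Let $G$ carry any PL structure, and let $\CG$ be given by (\ref{U}).

{\rm(i)} The PL symmetric exchange $r$-matrices on $\CG$, modulo closed basic
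2-forms, correspond bijectively to the Lagrangian subalgebras $\fl\subset\dd$
with
\begin{equation}
\g\cap e^{\ad_{j\xi}}\fl=\g_{e^\xi}\qquad\forall\xi\in U.
\label{onel}
\end{equation}

{\rm(ii)} Those that admit a momentum map correspond to
$\fl=e^{-\ad_{jc}}\g$, where $c\in\ft$ is any element such that, for all
$\xi\in U$ and all roots $\alpha$,
\begin{equation}
\alpha(\xi)\in2\pi\mathbb Z\quad\Longleftrightarrow\quad\alpha(\xi-c)=0 .
\label{cond}
\end{equation}
The momentum map is then unique. It is the open embedding $\CG\to G^*$ given by
\begin{equation}
\Omega(qe^\xi q^{-1})=\Exp\bigl(\Ad_q(\xi-c)\bigr).
\label{Th3}
\end{equation}

{\rm(iii)} If $e\in\CG$, then a PL symmetric exchange $r$-matrix exists if and
only if $\alpha_0<2\pi$ on $U$. Each of them has the momentum map (\ref{Th3}),
with $c=0$, on all of $\CG$.
\end{theorem}

\begin{pf}
(i) For a family (\ref{family}), the subalgebra
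$\fl=e^{-\ad_{j\xi}}\fl_{e^\xi}$ is locally constant in $\xi\in U$, because
$[j\ft,j\ft]=0$. So it is constant, it obeys (\ref{onel}), and it determines the
family.

Conversely, given $\fl$, put $\fl_{qe^\xi q^{-1}}=\Ad_qe^{\ad_{j\xi}}\fl$. This is
well defined, since the centralizer of $e^\xi$ is connected and its Lie algebra
lies in $e^{\ad_{j\xi}}\fl$. The first two conditions in (\ref{family}) are
clear, and it is enough to check the third at $M=e^\xi$. Any small
$y\in\g_M$ has the form $\Ad_h\zeta$, where $h$ commutes with $M$, $\zeta\in\ft$
and $\xi+\zeta\in U$. Then
$\fl_{Me^y}=\Ad_he^{\ad_{j\zeta}}\fl_M=e^{\ad_{jy}}\fl_M$. Now apply Theorem 2.

(ii) A momentum map preserves stabilizers, so $\Omega(M)$ must be the unique
point of $S$ with stabilizer $\fl_M$. If it exists, then $\fl$ is the stabilizer
of some point $\Exp(-c)$, $c\in\g$. By (\ref{onel}) we have $\ft\subset\fl$, and
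hence $c\in\ft$. For such $\fl$, the subalgebra $e^{\ad_{j\xi}}\fl$ is the
stabilizer of $\Exp(\xi-c)$, and it meets $\g$ in the centralizer of $\xi-c$.
Thus (\ref{onel}) is equivalent to (\ref{cond}).

Conversely, let $c$ obey (\ref{cond}). Then (\ref{Th3}) is the point with
stabilizer $\fl_M$, so it is well defined. It intertwines the flows of
$\lambda(u)$ and $u_S$, since both conjugate the stabilizers by $e^{t\,\ad_u}$.
It is smooth, because the time-one flow of $\lambda(u)$ starting at $M$ is a
submersion in $u$ at $u=0$. Hence it is a momentum map, and a local
diffeomorphism.

To see that it is injective, note that the part of $U$ in the interior of
$\mathfrak A$ is connected and dense in $U$. By (\ref{cond}), its translate by
$-c$ meets no root hyperplane. So $U-c$ lies in one closed Weyl chamber, and
distinct conjugacy classes have disjoint images. On each class the map is
injective, since $e^\xi$ and $\xi-c$ have the same connected centralizer.

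(iii) At $\xi=0$, (\ref{onel}) forces $\fl=\g$. For $c=0$, condition
(\ref{cond}) means that $\alpha_0<2\pi$ on $U$.
\end{pf}

\noindent{\em Remark 2.} By (\ref{slice}) and (\ref{cosh}), a representative of
the class in (ii) is given at regular points by $K(e^\xi)=0$ on $\ft$ and
$K(e^\xi)=\half\coth(\half\ad_\xi)-\nu\coth(\nu\,\ad_{\xi-c})$ on $\ft^\perp$.
Taking $U$ small in (\ref{cond}), we also see that $M$ lies in the domain of some
momentum map if and only if its centralizer is the centralizer of an element of
$\g$. This is always so for $SU(n)$. It fails, for instance, for the quaternionic
matrix $\mathrm{diag}(1,-1)\in Sp(2)$.

\subsection{The domains of arbitrary exchange $r$-matrices}

One might hope to reach larger domains by giving up the symmetry. The next
theorem says exactly how far one can go. Let $\Theta$ be the Wess-Zumino 3-form,
$\Theta(\cR_X,\cR_Y,\cR_Z)=\half\hat f(X,Y,Z)$.

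\begin{theorem}
For $\CG$ given by (\ref{U}), the following statements are equivalent.

{\rm(a)} The $G$-CDYBE (\ref{GCDYBE}) has a solution on $\CG$.

{\rm(b)} The form $\Theta$ is exact on $\CG$.

{\rm(c)} The set $U$ is disjoint from at least one wall of $\mathfrak A$.
\end{theorem}

Put $\F_M=\{V_X(M)\mid X\in\g\}\subset T_MG$. Feh\'er and G\'abor
\cite[Proposition 2]{FGa} proved that $\Theta$ is exact on $\CG$ if there is a
solution for which $\Ad_M^{-1}(r+\half)-(r-\half)$ is everywhere invertible. This
operator is $X\mapsto M^{-1}V_X(M)$, so their hypothesis reads $\F=T\CG$. We call
such solutions {\em non-degenerate}. The difficulty in Theorem 4 lies in the
degenerate ones, and it is resolved by the next two lemmas. Define
\[
w:G/\T\times\ft\to G,\qquad w(q\T,\xi)=w_\xi(q\T)=qe^\xi q^{-1},
\]
and let $\tilde U$ be the open set $\{\xi\in\ft\mid e^\xi\in\CG\}$.

\begin{lemma}
Let $G$ be any compact connected group and $r$ an exchange $r$-matrix on $\CG$.
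If $\xi$ and $\xi'$ lie in the same component of $\tilde U$, then there is a
diffeomorphism $\tau$ of $G/\T$, isotopic to the identity, such that
\[
\dim\F_{w(\tau(x),\xi')}=\dim\F_{w(x,\xi)}\qquad\forall x\in G/\T .
\]
\end{lemma}

\begin{lemma}
If $U$ meets each of the walls $1,\dots,n$, then every exchange $r$-matrix on
$\CG$ is non-degenerate.
\end{lemma}

\begin{pf}[Proof of Lemma 5]
First, $\dim\F$ is constant along any curve with $\dot M=V_{X(t)}(M)$. Indeed,
pull back the vectors $V_{T_a}(M(t))$ to $M(0)$ by the local flow of the time
dependent vector field $V_{X(t)}$. By Lemma 1, their time derivatives are linear
combinations of these same vectors, with continuous coefficients. So their span
is constant.

Join $\xi$ to $\xi'$ by a smooth path $\xi(t)$ in $\tilde U$. For $x=q\T$ put
$M=w(x,\xi(t))$ and $X=\Ad_q\dot\xi(t)\in\g_M$. Consider the time dependent vector
field on $G/\T$ whose value at $x$ is the infinitesimal left translation by
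$r(M)X$. It is smooth, even when $e^{\xi(t)}$ is not regular. As $G/\T$ is
compact, it integrates to an isotopy $\tau_t$. The curve
$M(t)=w(\tau_t(x),\xi(t))$ satisfies
\[
\dot M=\cR_X+\cL_{rX}-\cR_{rX}=V_X,
\]
since $\cR_X=\half\D^+_X$ at $M$ for $X\in\g_M$. The end of the isotopy is the
required $\tau$.
\end{pf}

For $k=0,\dots,n$, let $G_k\supset\T$ be the connected subgroup with roots
$\pm\alpha_k$. The projection $p_k:G/\T\to G/G_k$ is a bundle of 2-spheres, with
fibre $\Sigma_k=G_k/\T$, and both spaces are simply connected. If $\xi$ lies in
the hyperplane of the wall $k$, then $e^\xi$ commutes with $G_k$, and so
{\em $w_\xi$ factors through $p_k$}.

We use real cohomology. By the Leray-Hirsch theorem, $p_k^*$ is injective and its
image is the kernel of the fibre integration $p_{k*}$. This image is fixed by the
reflection in $\alpha_k$, acting on $G/\T$ from the right. The Weyl group has no
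invariants of positive degree in $H^*(G/\T)$ \cite{Bo}. Therefore
\begin{equation}
\bigcap_{k=1}^n\operatorname{im}p_k^*=H^0(G/\T).
\label{Borel}
\end{equation}
The operators $p_k^*p_{k*}$ that appear next are the divided differences of
\cite{BGG}.

\begin{pf}[Proof of Lemma 6]
Choose $\xi_k\in U$ on the wall $k$, for $k=1,\dots,n$. We first show that $\F$
has constant rank. Let $\ell$ be the maximum of $\dim\F$ on $\CG$. For
$\xi\in U$, let $O_\xi\subset G/\T$ be the open set where
$\dim\F_{w(x,\xi)}=\ell$. By Lemma 5, these sets are carried into one another by
diffeomorphisms isotopic to the identity, and so none is empty. Hence the graded
subspace $J\subset H^*(G/\T)$ of classes of closed forms with compact support in
$O_\xi$ is independent of $\xi$. It is non-zero, as it contains the top degree.

Take a non-zero $\kappa\in J$ of minimal degree. The set $O_{\xi_k}$ is a union
of fibres of $p_k$, so $p_k^*p_{k*}\kappa\in J$. This class has lower degree and
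must vanish. Thus $\kappa\in\operatorname{im}p_k^*$ for every $k$, and by
(\ref{Borel}) $\kappa$ has degree zero. A non-zero constant function is therefore
supported in $O_\xi$. So $O_\xi=G/\T$ for all $\xi\in U$, and the rank is
constant.

We can now form the vector bundle $N=T\CG/\F$. The maps $w_\xi:G/\T\to\CG$,
$\xi\in U$, are homotopic, so the bundles $w_\xi^*N$ are all isomorphic to one
bundle $E$. By (\ref{V}), $\F_M$ and the tangent space of the conjugacy class
together contain all $\D^\pm_X(M)$, and so they span $T_MG$. Hence the derivative
of $w_\xi$ induces a surjection $T(G/\T)\to E$, and $T(G/\T)\simeq E\oplus E'$.
These bundles are orientable, the base being simply connected. The Euler
characteristic of $G/\T$ is the order of the Weyl group, so the Euler class of
$E$ is not zero. But $E\simeq w_{\xi_k}^*N$ is pulled back from an orientable
bundle on $G/G_k$, for every $k$. By (\ref{Borel}) its Euler class has degree
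zero. This means that $N$ has rank zero.
\end{pf}

\begin{pf}[Proof of Theorem 4]
{\em (c) implies (a) and (b).} Let $c$ be the vertex opposite to a wall missed by
$U$, and put $\h=\g_{e^c}$. (These domains and the shift by $c$ also occur in the
construction of the basic gerbe \cite{Me}, from which (b) is known.) For
$\xi\in U$, the smallest face of $\mathfrak A$ containing $\xi$ contains $c$. So
$\alpha(\xi)\in2\pi\mathbb Z$ holds if and only if $\alpha(c)\in2\pi\mathbb Z$ and
$\alpha(\xi-c)=0$. In other words,
\begin{equation}
\g_{e^\xi}=\{X\in\h\mid[\xi-c,X]=0\}.
\label{vertex}
\end{equation}
Take $R=0$. Then $\h+j\h^\perp$ is a Lagrangian subalgebra, and
\[
e^{\ad_{j(\xi-c)}}(\h+j\h^\perp)=\{X+j[\xi-c,X]\mid X\in\h\}+j\h^\perp .
\]
By (\ref{vertex}), $\fl=e^{-\ad_{jc}}(\h+j\h^\perp)$ obeys (\ref{onel}), and
Theorem 3 gives (a). Also by (\ref{vertex}), the homotopy
$qe^\xi q^{-1}\mapsto qe^{c+t(\xi-c)}q^{-1}$ is well defined. It deforms the
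inclusion $\CG\to G$ into a map to the conjugacy class of $e^c$. This class is a
quotient of $G$ by a connected subgroup of maximal rank, so it has no odd
cohomology \cite{Bo}. This gives (b).

{\em (b) implies (c).} Suppose that $\Theta=d\rho$ on $\CG$, and that $U$
contains a point $\xi_k$ of the wall $k$ for every $k=0,\dots,n$. Since $w_0$ is
constant, radial integration in $\ft$ gives a 2-form $\omega$ on $G/\T\times\ft$
with $d\omega=w^*\Theta$. Its period $I_k(\xi)$ over $\Sigma_k\times\{\xi\}$ is,
up to sign, the integral of $w^*\Theta$ over $\Sigma_k\times[0,\xi]$.

For any segment $L$ in the hyperplane of the wall $k$, the map $w$ has rank at
most one on $\Sigma_k\times L$. By Stokes' theorem, $I_k$ is constant on that
hyperplane. For $k\ge1$ it follows that $I_k(\xi_k)=I_k(0)=0$. For $k=0$ we get
$I_0(\xi_0)=I_0(\pi\alpha_0^\vee)$, where $\alpha_0^\vee\in\ft$ is the coroot. Now
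$w$ maps $\Sigma_0\times(0,\pi\alpha_0^\vee)$ diffeomorphically onto the
complement of $\pm1$ in the subgroup $SU(2)$ of $\alpha_0$, on which $\Theta$ is
a volume form. Hence $I_0(\xi_0)\ne0$.

The form $\omega-w^*\rho$ is closed on $G/\T\times\tilde U$. Its restrictions to
$G/\T\times\{\xi\}$, $\xi\in U$, thus define a single class in $H^2(G/\T)$. The
period of this class over $\Sigma_k$ is $I_k(\xi_k)$, because $w_{\xi_k}$ is
constant on $\Sigma_k$. So it vanishes on $\Sigma_1,\dots,\Sigma_n$ but not on
$\Sigma_0$. This is impossible, since the Schubert cycles
$\Sigma_1,\dots,\Sigma_n$ span $H_2(G/\T)$.

{\em (a) implies (c).} If $U$ met every wall, a solution would be non-degenerate
by Lemma 6. The result quoted from \cite{FGa} would give (b), and hence (c),
a contradiction.
\end{pf}

For $\CG=G$ the argument shortens and applies to more groups. Recall \cite{ABM}
that the Courant algebroid $TG\oplus T^*G$, twisted by the Wess-Zumino form, is
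isomorphic to $G\times(\g\oplus\bar\g)$, where $\bar\g$ carries the opposite
scalar product. The Cartan-Dirac structure corresponds to the diagonal. A {\em
Dirac complement} is a complementary Lagrangian subbundle whose sections close
under the Courant bracket. As we check in Appendix A, the Dirac complements over
$\CG$ are the same thing as the exchange $r$-matrices on $\CG$. Theorem 4 thus
determines the connected invariant domains over which a complement exists.

\begin{corollary}
Let $G$ be a compact connected non-Abelian group, with any invariant scalar
product on $\g$. Then no exchange $r$-matrix exists on the whole of $G$.
Equivalently, the Cartan-Dirac structure of $G$ has no Dirac complement.
\end{corollary}

\begin{pf}
Suppose that $r$ is defined on $G$. Then $\tilde U=\ft$, $w$ is onto, $w_0\equiv
e$ and $V_X(e)=X$. By Lemma 5, $\F=TG$, so $\Theta$ is exact by \cite{FGa}. But a
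non-zero bi-invariant form on a compact connected group is harmonic, and cannot
be exact.
\end{pf}

\section{Conclusion}

We have shown that a PL symmetric exchange $r$-matrix makes the double act on the
monodromy, and that the momentum map intertwines this action with the one on
$D/G_D$. Along the centralizer of $M$ the action does not depend on the
$r$-matrix. This explains the formula $\Omega=M^{2\nu}$ of \cite{FM} and extends
it, in the form (\ref{main}), to all PL structures and all solutions.

For compact, simple, simply connected groups the resulting picture is complete.
On a connected invariant domain, every momentum map is a shifted version
(\ref{Th3}) of that formula, and exchange $r$-matrices exist exactly when a wall
of the alcove is missed. In particular, since $0$ lies on the walls $1,\dots,n$,
the domain $\alpha_0<2\pi$ of the solution (\ref{BFP}) contains every connected
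invariant neighbourhood of $e$ that carries any exchange $r$-matrix.

For non-compact simple groups, Theorem 2 and Corollary 1 answer the corresponding
questions under the assumption of PL symmetry. Without that assumption we do not
know which real forms admit a global solution of (\ref{GCDYBE}). The proof of
Lemma 5 uses the compactness of $G/\T$ and does not carry over.

\appendix
\section{Calculations with the $G$-CDYBE}

\begin{pf}[Proof of Lemma 1]
For constant arguments we have $[\D^-_X,\D^\pm_Y]=\D^\pm_{[X,Y]}$ and
$[\D^+_X,\D^+_Y]=\D^-_{[X,Y]}$. Hence
\[
[V_X,V_Y]=\quarter\D^-_{[X,Y]}-\half\D^+_{[X,Y]_r}+\D^-_{[rX,rY]}
-\D^-_{(V_Xr)Y}+\D^-_{(V_Yr)X}=-V_{[X,Y]_r}+\D^-_W,
\]
where
\[
W=\quarter[X,Y]+[rX,rY]-r[X,Y]_r-(V_Xr)Y+(V_Yr)X .
\]
Put $\psi=\langle X,rY\rangle$. The antisymmetry of $r$ and (\ref{GCDYBE}) give
\[
\langle W,Z\rangle=\bigl(\quarter\hat f+Q(r)+d_Vr\bigr)(X,Y,Z)-V_Z\psi=-V_Z\psi .
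\]
The tensor $V_{T_a}\otimes\D^-_{T^a}$ is antisymmetric, because $r$ is
antisymmetric and $\cR_{T_a}\otimes\cR_{T^a}=\cL_{T_a}\otimes\cL_{T^a}$.
Therefore $\D^-_W=-(V_{T_a}\psi)\D^-_{T^a}=(\D^-_{T_a}\psi)V_{T^a}$, which proves
(\ref{invol}).
\end{pf}

\begin{pf}[Proof of Lemma 4]
The function $K+\beta$ is equivariant exactly if the form $\beta$ is invariant.
It gives the same vector fields (\ref{lambda}) exactly if $\D^-_{\beta X}=0$ for
all $X$, that is, if $\beta(M)$ has its image in $\g_M$. By antisymmetry this
means that $\beta(M)$ kills $\g_M^\perp=(1-\Ad_M^{-1})\g$, which is the left
translate of the tangent space of the conjugacy class. So the two conditions
together say that $\beta$ is basic.

Assume this. Identity (\ref{cycl}), with $P=\beta$ and with $K+\beta$ and then
$\beta$ in the place of $K$, gives $Q(\beta)+Q(K+\beta)=Q(K)$ and $Q(\beta)=0$.
Thus $K+\beta$ solves (\ref{PLCDYBE}) if and only if $d_{\D^+}\beta=0$.

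The forms $\beta$ and $d\beta$ are basic, so each takes the same values on the
fields $\cR_X$ as on the fields $\cL_X$. The formula for the exterior derivative,
applied in these two frames, gives
\[
d\beta(\cR_X,\cR_Y,\cR_Z)=d_\cR\beta(X,Y,Z)-b=d_\cL\beta(X,Y,Z)+b,\qquad
b=\cyc\langle[X,Y],\beta Z\rangle .
\]
Taking the average, we see that $d\beta=0$ if and only if $d_{\D^+}\beta=0$.
\end{pf}

Lastly, we verify the dictionary used in Corollary 2. The anchor of
$G\times(\g\oplus\bar\g)$ is $\mathsf a(Z_+,Z_-)=\cR_{Z_-}-\cL_{Z_+}$. The scalar
product of the Courant bracket of two sections $s,s'$ with a third section $s''$
is \cite{ABM,LM}
\[
\langle[s,s']+\mathsf a(s)s'-\mathsf a(s')s,\,s''\rangle
+\langle\mathsf a(s'')s,\,s'\rangle,
\]
where $[s,s']$ is the pointwise bracket. A Lagrangian complement of the diagonal
is spanned by the sections $s_X=(rX+\half X,\,rX-\half X)$, for a unique
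$\g\wedge\g$-valued function $r$, and $\mathsf a(s_X)=-V_X$. On $s_X,s_Y,s_Z$ the
pointwise term equals $Q(r)+\quarter\hat f$, and the three derivative terms add
up to $d_Vr$. The complement is therefore a Dirac structure precisely if
(\ref{GCDYBE}) holds.

\end{document}
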